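\documentclass[11pt, a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.75cm]{geometry}
\usepackage{thmtools, thm-restate}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{question}
\declaretheorem[numbered=no,name=Question]{quest}
\declaretheorem[numbered=no]{fact}

\def\F{\mathbb{F}}
\DeclareMathOperator{\res}{res}

\title{Optimal dilation for deterministic on-line tree embeddings in hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In an on-line tree embedding, a tree is revealed one leaf at a time, and each new node must be placed at once on a vertex of a host network, from which it may not move.
In 1989, Leighton, Newman, Ranade, and Schwabe proved that a deterministic algorithm that balances the load on the $N$-vertex hypercube needs dilation $\Omega(\sqrt{\log N})$.
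We show that this bound is attained, even if leaves may also be deleted.
More generally, we determine the optimal dilation up to a constant factor for every load: if the tree may fill a proportion $\rho$ of the available capacity, it is $\Theta(\sqrt{\log N/\log(1/\rho)})$ for $\rho\le 1/2$ and $\Theta(\sqrt{\log N\cdot\log(1/(1-\rho))})$ for $\rho\ge 1/2$.
When $\rho$ is bounded away from $1$, the congestion of our embedding exceeds its load by a factor of at most $O((\log\log N)^3)$.
The proof combines a flow version of Haxell's tree embedding theorem with an isoperimetric inequality of Talagrand.
\end{abstract}

\section{Introduction}

We write $Q_n$ for the hypercube of dimension $n\ge2$, identify its vertex set with $\F_2^n$, and put $N=2^n$.
Logarithms are to base $2$.
An \emph{embedding} of a tree in $Q_n$ maps each node to a vertex, and each edge to a path between the images of its ends.
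Its \emph{load} is the largest number of nodes on one vertex, its \emph{dilation} is the largest length of one of the paths, and its \emph{congestion} is the largest number of paths through one edge of $Q_n$.

Bhatt, Chung, Leighton, and Rosenberg~\cite{BCLR} showed that every binary tree with $N$ nodes embeds in $Q_n$ with constant load, dilation, and congestion.
Their embedding requires the whole tree to be known.
The trees of branch-and-bound and divide-and-conquer computations, however, take shape only as the computation runs.
Bhatt and Cai~\cite{BC} gave a randomized algorithm that embeds such trees as they grow.
Leighton, Newman, Ranade, and Schwabe~\cite{LNRS} then found a randomized algorithm that embeds a growing binary tree of $M$ nodes with dilation $O(1)$ and, with high probability, load and congestion $O(\lceil M/N\rceil)$.
They also proved that every deterministic algorithm with load $O(\lceil M/N\rceil)$ has dilation $\Omega(\sqrt{\log N})$.

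We now describe the model precisely.
A \emph{dynamic $\Delta$-ary tree} starts as a single root.
At each step, either a node with fewer than $\Delta$ children receives a new child, or a leaf other than the root is deleted.
Its \emph{size} is the largest number of nodes present at one time.
An \emph{on-line algorithm} chooses the vertex of each new node, and the path from its parent, without knowing the later steps.
These choices stay fixed until the node is deleted, and the bounds on load, dilation, and congestion must hold at all times.
The lower bound of~\cite{LNRS} leaves the following problem.

\begin{quest}
What is the least dilation of a deterministic on-line algorithm that embeds binary trees in $Q_n$ with a given load? In particular, is dilation $O(\sqrt{\log N})$ compatible with load $O(\lceil M/N\rceil)$?
\end{quest}

We answer the first part up to a constant factor, and the second part affirmatively.

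\subsection{Embedding dynamic trees}

Let $\ell$ be the permitted load and $M$ the size of the tree.
We assume that $\ell<M\le \ell(N-1)$, and define
\[
\rho=\frac{M}{\ell N},\qquad
d(n,\rho)=
\begin{cases}
\sqrt{n/\log(1/\rho)} & \text{if } \rho\le 1/2,\\[2pt]
\sqrt{n\log(1/(1-\rho))} & \text{if } \rho> 1/2.
\end{cases}
\]
Then $1\le d(n,\rho)\le n$.
Our main theorem gives an algorithm whose dilation has this order.

\begin{theorem}\label{thm:main}
For each $\Delta\ge2$ there is a constant $C_\Delta$ with the following property.
For all $n,\ell,M$ as above, some deterministic on-line algorithm embeds every dynamic $\Delta$-ary tree of size at most $M$ in $Q_n$ with load at most $\ell$, dilation at most $C_\Delta\, d(n,\rho)$, and congestion at most $C_\Delta\,\ell\,(1-\rho)^{-2}(\log n)^3$.
\end{theorem}

For example, a dynamic binary tree of size $0.99N$ can be embedded injectively with dilation $O(\sqrt{\log N})$ and congestion $O((\log\log N)^3)$, however many insertions and deletions occur.

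The bound on the dilation is tight over the whole range of $\rho$, even if there are no deletions and congestion is ignored.

\begin{restatable}{theorem}{lowerBound}\label{thm:lower}
There is an absolute constant $c>0$ such that every deterministic on-line algorithm that embeds all growing binary trees of size at most $M$ in $Q_n$ with load at most $\ell$ has dilation at least $c\,d(n,\rho)$.
\end{restatable}

The excluded values of $M$ add nothing new.
If $M\le\ell$, then the tree fits on one vertex.
If $\ell(N-1)<M\le \ell N$, then the optimal dilation is $\Theta(n)$, by \cref{thm:lower} for trees of size $\ell(N-1)$.

The algorithm of \cref{thm:main} is told $M$ in advance.
This can be avoided at the price of a constant factor in the load.

\begin{corollary}\label{cor:unknown}
There is a deterministic on-line algorithm that, for every $M$, embeds every dynamic binary tree of size $M$ in $Q_n$ with load at most $8\lceil M/N\rceil$, dilation $O(\sqrt{\log N})$, and congestion $O(\lceil M/N\rceil(\log\log N)^3)$.
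\end{corollary}

These results concern the cost of not knowing the future.
Our algorithms are centralized, and we do not claim that they run in polynomial time.
We also do not know whether the factor $(\log\log N)^3$ in the congestion can be removed; see \cref{sec:remarks}.

\subsection{Networks and the proof of \cref{thm:main}}

We deduce \cref{thm:main} from a statement that does not mention trees.
A \emph{request} is issued at a vertex $v$.
It is \emph{served} by choosing a path that starts at $v$, possibly of length zero.
The request and its path are then \emph{live} until the request is cancelled.

\begin{restatable}{theorem}{requests}\label{thm:requests}
Let $\Delta\ge2$.
Suppose that requests in $Q_n$ are issued and cancelled in such a way that, at all times, at most $M$ are live, and at most $\Delta\ell$ of these were issued at any one vertex.
Then a deterministic on-line algorithm can serve them so that at most $\ell$ live paths end at each vertex, every path has length $O_\Delta(d(n,\rho))$, and every edge lies on $O_\Delta(\ell(1-\rho)^{-2}(\log n)^3)$ live paths.
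\end{restatable}

The first ingredient is a method of Friedman and Pippenger~\cite{FP}, who grow a tree in an expander while keeping enough unused neighbors for every small set of vertices.
Haxell~\cite{Haxell} showed that a stronger hypothesis on sets of intermediate size allows the tree to be nearly spanning.
We need a version in which each request receives a whole path, and the arcs have capacities.

A \emph{network} is a finite acyclic digraph with nonnegative integer capacities on its arcs, a \emph{sink} $\omega$ with no outgoing arcs, and a set $S$ of \emph{sources}, where $\omega\notin S$.
A family of directed paths is \emph{feasible} if no arc is used more often than its capacity.

\begin{restatable}[Flow version of Haxell's theorem]{theorem}{flowHaxell}\label{thm:flow}
Let $b,q,M$ be positive integers.
Suppose that every set $U$ of vertices of a network with $\omega\notin U$ satisfies the following.
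\begin{enumerate}
\item[\textup{(i)}] If $|U\cap S|\le 2b$, then the arcs leaving $U$ have total capacity at least $q|U\cap S|$.
\item[\textup{(ii)}] If $b<|U\cap S|\le 2b$, then every feasible family of at most $M$ directed paths leaves at least $q|U\cap S|+2$ units of capacity unused on the arcs leaving $U$.
\end{enumerate}
Suppose that requests are issued at sources, with at most $q$ live at each source and at most $M$ live in total.
Then they can be served on-line by directed paths to $\omega$ so that the live paths always form a feasible family.
\end{restatable}

We apply this to a network whose layers are copies of a hypercube, so that the number of layers bounds the dilation.
To verify (i) and (ii), we must show that subsets of the hypercube grow quickly even when some of their boundary edges are blocked.
This is the role of the second ingredient.
For $U\subseteq V(Q_m)$ and $y\notin U$, let $h_U(y)$ be the number of neighbors of $y$ in $U$.
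For $0<\mu<1$, put $\mu^*=\min\{\mu,1-\mu\}$.

\begin{theorem}[Talagrand~\cite{Tal}]\label{thm:talagrand}
There is an absolute constant $\eta\in(0,1]$ such that every $U\subseteq V(Q_m)$ with $|U|=\mu2^m$ and $0<\mu<1$ satisfies
\[
\sum_{y\notin U}\sqrt{h_U(y)}\ \ge\ \eta\,2^m\mu^*\sqrt{\log(1/\mu^*)}.
\]
\end{theorem}

This is \cite[Theorem 1.1]{Tal} for the uniform measure, applied to the complement of $U$.

The capacity of an edge has to be divided among many layers, which is impossible if that capacity is a small integer.
The third ingredient removes this difficulty by grouping the vertices of $Q_n$ into about $N/n$ clusters that behave like cliques (\cref{lem:product}).

\begin{proof}[Proof of \cref{thm:main}]
Use \cref{thm:requests} with $\Delta+1$ in place of $\Delta$.
For the root, issue a request at any vertex.
For every other new node, issue a request at the vertex of its parent.
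Place the node at the end of the resulting path, and cancel the request when the node is deleted.
A vertex holds at most $\ell$ nodes, so at most $\Delta\ell+1\le(\Delta+1)\ell$ live requests were issued there.
\end{proof}

\begin{proof}[Proof of \cref{cor:unknown}]
For each $j\ge0$, prepare a copy of the algorithm of \cref{thm:requests} with $\Delta=4$, $\ell_j=2^j$, and $M_j=2^{j-1}N$, so that $\rho=1/2$.
Issue requests as in the previous proof.
Send each to copy $j$, where $j$ is least such that $M_j$ is at least the largest number of nodes seen so far, counting the new node.
The index $j$ never decreases.
So, while copy $j$ receives requests, each vertex holds at most $2^{j+1}-1$ nodes and has at most $2(2^{j+1}-1)+1\le4\ell_j$ live requests.
The last index $j$ used satisfies $j=0$ or $M>2^{j-2}N$, and hence $2^{j+1}\le 8\lceil M/N\rceil$.
Summing the loads and congestions of the copies gives the result.
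\end{proof}

\subsection{Comparison with earlier work}

For constant $\rho$, \cref{thm:lower} recovers the $\Omega(\sqrt{\log N})$ bound of~\cite{LNRS}; its contribution is the sharp dependence on $\rho$.
We know of no earlier deterministic algorithm that matches that bound.
Heun and Mayr~\cite{HM} gave a deterministic dynamic embedding with load $1$, dilation $9$, and constant congestion.
Their algorithm moves nodes that have already been placed, so the lower bound does not apply to it.
Bhatt, Greenberg, Leighton, and Liu~\cite{BGLL} studied the trade-off between load and congestion for on-line embeddings, and obtained optimal bounds for grids and butterflies.

The proof of \cref{thm:flow} rests on the fact that the sets with no spare capacity are closed under unions.
This argument comes from~\cite{FP,Haxell}, and we arrange it as Chakraborti and Lund~\cite{CL} do for edge-colored trees.
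Its tolerance of deletions was exploited by Feldman, Friedman, and Pippenger~\cite{FFP} and by Dragani\'c, Krivelevich, and Nenadov~\cite{DKN}.
Choosing arcs one at a time while preserving a cut condition is also the method of Lov\'asz's proof of Edmonds' branching theorem~\cite{Lov}.
Embedding a hypercube of cliques by means of codes is an idea of Aiello and Leighton~\cite{AL}, and we route inside the cliques by the counting argument of Clos~\cite{Clos}.

\subsection{Organization of the paper}

\cref{sec:flow} proves \cref{thm:flow}, and \cref{sec:cliques} constructs the clusters.
In \cref{sec:layers} we build the layered network and prove \cref{thm:requests}.
\cref{sec:constructions} describes the trees that prove \cref{thm:lower}.
In \cref{sec:remarks} we return to congestion.

\section{Flow version of Haxell's theorem}\label{sec:flow}

\flowHaxell*

\begin{proof}
We build each path one arc at a time.
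A \emph{state} is a feasible family of at most $M$ directed paths, each starting at a source and at most $q$ starting at any one source, such that all but at most one of them end at $\omega$.
If there is an unfinished path, its last vertex is the \emph{tip}.

Fix a state and a set $U$ with $\omega\notin U$.
Let $\res(U)$ be the unused capacity on the arcs leaving $U$.
Let $D(U)$ be $q|U\cap S|$, minus the number of paths starting in $U$, plus $1$ if $U$ contains the tip.
Put
\[
R(U)=\res(U)-D(U).
\]
The state is \emph{good} if $R(U)\ge0$ whenever $|U\cap S|\le2b$.
A set $U$ is \emph{tight} if $|U\cap S|\le 2b$ and $R(U)=0$.

\begin{fact}
In a good state, every tight set contains at most $b$ sources, and every union of tight sets is tight.
\end{fact}

\begin{proof}
Since $D(U)\le q|U\cap S|+1$, the first assertion follows from (ii).
The cut function $\res$ is submodular and $D$ is additive, so
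\[
R(U\cup U')+R(U\cap U')\le R(U)+R(U').
\]
If $U$ and $U'$ are tight, then $U\cup U'$ contains at most $2b$ sources.
Both terms on the left are therefore nonnegative, and so both vanish.
Induction handles larger unions, and the empty set is tight.
\end{proof}

We show that the state can always be kept good.
The empty state is good by (i).
When a request is cancelled, $D(U)$ increases by $1$ if its path starts in $U$, and is unchanged otherwise.
In the first case the path uses an arc leaving $U$, because it ends at $\omega$.
Thus $R(U)$ does not decrease.

When a request is issued at a source, add the path of length zero at that source.
This changes neither $D$ nor $\res$.
It remains to show that, in a good state with tip $x$, the unfinished path can be extended by one arc so that the state stays good.
Since the network is acyclic, repeating this step brings the path to $\omega$.

Let $W$ be the union of all tight sets that do not contain $x$.
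By the Fact, $W$ is tight and $W\cup\{x\}$ contains at most $b+1\le2b$ sources.
Let $f$ be the unused capacity on the arcs from $x$ to vertices outside $W$.
As $D(\{x\})\ge1$,
\[
0\le R(W\cup\{x\})\le R(W)+f-D(\{x\})\le f-1.
\]
So some arc $xy$ with $y\notin W$ has unused capacity, and we extend the path along it.

If $U$ contains both or neither of $x,y$, then $R(U)$ is unchanged.
If $U$ contains only $x$, then $\res(U)$ and $D(U)$ both decrease by $1$.
If $U$ contains only $y$, then $R(U)$ decreases by $1$.
In this last case $U$ was not tight, since $y\notin W$.
As $R$ takes integer values, the new state is good.
\end{proof}

\section{A hypercube of cliques}\label{sec:cliques}

Let $s=2^k$ be the power of two with $n/2<s\le n$, and put $m=n-k$ and $\Sigma=\{0,\ldots,s-1\}$.
Let $H$ be the digraph on $V(Q_m)\times\Sigma$ with a \emph{cube arc} from $(x,p)$ to $(y,p)$ whenever $xy\in E(Q_m)$, and a \emph{clique arc} from $(x,p)$ to $(x,p')$ whenever $p\ne p'$.
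Embeddings such as the following go back to~\cite{AL}; we give a short proof of the form that we need.

\begin{lemma}\label{lem:product}
There is a bijection from $V(H)$ to $V(Q_n)$, and for each arc of $H$ a walk of length at most $4$ from the image of its tail to the image of its head, such that each edge of $Q_n$ is traversed at most $20$ times in each direction.
\end{lemma}

\begin{proof}
Regard $\Sigma$ as $\F_2^k$, with binary addition without carries denoted by $\oplus$.
Let $e_1,\ldots,e_n$ be the standard basis of $\F_2^n$, and put $e_0=0$.
Define a linear map $\sigma:\F_2^n\to\Sigma$ by $\sigma(e_p)=p$ for $p<s$ and $\sigma(e_p)=0$ for $p\ge s$.
Its kernel has dimension $m$.

We first find a basis of $\ker\sigma$ in which every vector has at most $4$ nonzero coordinates, and every coordinate is nonzero in at most $18$ vectors.
Consider in increasing order the integers $0<p<s$ that are not powers of two.
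Suppose that $2^t<p<2^{t+1}$, so that $0<p\oplus(p-1)<2^t$.
We choose two \emph{labels} $a,a'\in\{0,\ldots,2^t-1\}$ with $a\oplus a'=p\oplus(p-1)$, each used fewer than $16$ times before.
This is possible.
Indeed, fewer than $2^{t+2}$ labels have been chosen so far, so fewer than $2^t/4$ values have been used $16$ times, and these rule out fewer than $2^t/2$ choices of $a$.
Put
\[
g_p=e_p+e_{p-1}+e_a+e_{a'}\in\ker\sigma.
\]
The last nonzero coordinate of $g_p$ is $p$.
Hence the $s-1-k$ vectors $g_p$, together with $e_s,\ldots,e_n$, are $m$ independent vectors, and they form the required basis.

Use this basis to identify $V(Q_m)$ with $\ker\sigma$.
Then $(x,p)\mapsto x+e_p$ is a bijection, because $\sigma(x+e_p)=p$.
A cube arc adds a basis vector, and we route it by flipping the coordinates of that vector in increasing order.
A directed edge of $Q_n$ lies on at most one such walk for each basis vector involving its coordinate, and so on at most $18$ in total.
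We route a clique arc along $x+e_p,\ x+e_p+e_{p'},\ x+e_{p'}$, omitting a step that adds $e_0$.
Either of the two steps determines $x$, $p$, and $p'$, so a directed edge lies on at most two of these walks.
\end{proof}

\section{Layered networks on the hypercube}\label{sec:layers}

This section proves the following theorem, stated earlier.
Implied constants may depend on $\Delta$.

\requests*

We first dispose of the extreme cases.
Sending each request along a shortest path to any vertex with spare room gives lengths at most $n$, and at most $M\le\ell N$ paths on an edge.
This suffices if $n$ is bounded in terms of $\Delta$.
It also suffices if $1-\rho<2^{-n/2}$, since then $d(n,\rho)\ge n/\sqrt2$ and $N\le(1-\rho)^{-2}$.
If $\rho<2^{-n/2}$, we may increase $M$ to $\lceil 2^{-n/2}\ell N\rceil$, which changes the claimed bounds by constant factors.
So we assume that $n$ is large, and that
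\[
\theta:=\min\{\rho,1-\rho\}\ge2^{-n/2}.
\]

Take $s$ and $m$ from \cref{sec:cliques}, and let $V=V(Q_m)$ and $u=\ell s$.
Note that $u|V|=\ell N$.
Let $\Lambda$ be the set of $\lambda\in\{1,2,4,\ldots\}$ with $\lambda^2\le m$, and let $J=|\Lambda|\le\log n$.
Put
\[
\gamma=\log(1/\theta),\qquad
P=\left\lceil\sqrt{n/\gamma}\,\right\rceil,\qquad
w=\frac{64\Delta Ju}{\eta(1-\rho)},\qquad
\tau_\lambda=\left\lceil\frac{P}{\lambda J}\right\rceil\quad(\lambda\in\Lambda).
\]
Since $1\le\gamma\le n/2$, we have $P\le2\sqrt{n/\gamma}$, and
\begin{equation}\label{eq:periods}
\tau_\lambda\le P,\qquad \sum_{\lambda\in\Lambda}\lambda\tau_\lambda\le P+2\sqrt m\le4\sqrt n.
\end{equation}

The network has vertices $(x,i)$ for $x\in V$ and $0\le i\le L$, together with the sink $\omega$.
The number $L$ will be chosen later, and the sources are the vertices $(x,0)$.
We put $q=\Delta u$, and include the following arcs for $1\le i\le L$ and $x\in V$:
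\begin{enumerate}
\item a \emph{waiting arc} from $(x,i-1)$ to $(x,i)$, of capacity $M+q|V|+2$;
\item for each neighbor $y$ of $x$ in $Q_m$, a \emph{moving arc} from $(x,i-1)$ to $(y,i)$, of capacity
\[
w_i=\sum_{\lambda\in\Lambda:\ \tau_\lambda\mid i}\lceil w/\lambda\rceil.
\]
\end{enumerate}
Finally, there is an arc of capacity $u$ from each $(x,L)$ to $\omega$.

The term indexed by $\lambda$ is meant for vertices that have about $\lambda^2$ neighbors in a given set.
When $\lambda$ is large, such vertices are hard to cut off, so a small capacity is enough.
When $\lambda$ is small, a large capacity is needed, but only in a few layers.
As $w\ge s\ge\lambda$, the total capacity is
\begin{equation}\label{eq:total}
\sum_{i=1}^L w_i\le\sum_{\lambda\in\Lambda}\frac{L}{\tau_\lambda}\cdot\frac{2w}{\lambda}\le\frac{2J^2wL}{P}.
\end{equation}

For disjoint $X,Y\subseteq V$, let $e(X,Y)$ count the edges of $Q_m$ between $X$ and $Y$.
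For an integer $j\ge1$, the two \emph{bands of level $j$} are the intervals $[2^{-j-1},2^{-j}]$ and $[1-2^{-j},1-2^{-j-1}]$.
The bands cover $(0,1)$.
The next lemma says that an increasing sequence of sets with little outgoing capacity crosses a band of level $j$ within
\[
t_j=P+\left\lceil 17\eta^{-1}\sqrt{n/j}\,\right\rceil
\]
steps.

\begin{lemma}\label{lem:growth}
Let $U_0\subseteq\dots\subseteq U_L\subseteq V$, put $\mu_i=|U_i|/|V|$, and suppose that
\[
w_i\,e(U_{i-1},V\setminus U_i)\le A\qquad\text{for all }1\le i\le L.
\]
Let $[\alpha,\alpha']$ lie in a band of level $j$, and suppose that $4JA\le\eta w|V|\min\{\alpha,1-\alpha'\}$.
If $\mu_a\ge\alpha$ and $a+t_j\le L$, then $\mu_{a+t_j}\ge\alpha'$.
\end{lemma}

\begin{proof}
Suppose that $\mu_{a+t_j}<\alpha'$, and put $T=t_j-P$.
Fix $i$ with $a\le i<a+T$.
For $\lambda\in\Lambda$, let
\[
B_\lambda=\{y\notin U_i: h_{U_i}(y)\ge\lambda^2\},
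\]
and let $i'$ be the multiple of $\tau_\lambda$ with $i<i'\le i+\tau_\lambda$.
Then $w_{i'}\ge w/\lambda$.
Each vertex of $B_\lambda\setminus U_{i'}$ contributes at least $\lambda^2$ to $e(U_{i'-1},V\setminus U_{i'})$, so there are at most $A/(w\lambda)$ such vertices.
The other vertices of $B_\lambda$ lie in $U_{i+\tau_\lambda}\setminus U_i$.
Hence
\[
|B_\lambda|\le|U_{i+\tau_\lambda}|-|U_i|+\frac{A}{w\lambda}.
\]
If $1\le h\le m$, then the largest $\lambda\in\Lambda$ with $\lambda^2\le h$ satisfies $\sqrt h\le2\lambda$.
Also $\mu_i\in[\alpha,\alpha']$, so $\log(1/\mu_i^*)\ge j$.
\cref{thm:talagrand} therefore gives
\[
\eta\mu_i^*\sqrt j\le\frac{2}{|V|}\sum_{\lambda\in\Lambda}\lambda|B_\lambda|
\le2\sum_{\lambda\in\Lambda}\lambda(\mu_{i+\tau_\lambda}-\mu_i)+\frac{2JA}{w|V|}.
\]
By hypothesis, the last term is at most $\eta\mu_i^*/2$.
Since $\mu_i^*\ge2^{-j-1}$, we obtain
\[
\eta\,2^{-j-2}\sqrt j\le2\sum_{\lambda\in\Lambda}\lambda(\mu_{i+\tau_\lambda}-\mu_i).
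\]
Now sum over the $T$ values of $i$.
For a given $\lambda$, each increment of the sequence $\mu_a,\ldots,\mu_{a+t_j}$ is counted at most $\tau_\lambda$ times.
By \eqref{eq:periods},
\[
T\eta\,2^{-j-2}\sqrt j\le8\sqrt n\,(\mu_{a+t_j}-\mu_a)\le8\sqrt n\cdot2^{-j-1}.
\]
Thus $T\le16\eta^{-1}\sqrt{n/j}$, contrary to the definition of $t_j$.
\end{proof}

Let $\beta=\theta/(8\Delta)$ and $b=\lfloor\beta|V|\rfloor$.
Since $|V|\ge2^n/n$ and $n$ is large, $b\ge1$.

\begin{lemma}\label{lem:conditions}
For some $L=O(d(n,\rho))$, the network satisfies the hypotheses of \cref{thm:flow} with parameters $b$, $q$, and $M$.
\end{lemma}

\begin{proof}
Cut a closed interval in $(0,1)$ at the endpoints of the bands, and define its \emph{crossing time} to be the sum of $t_j$ over the pieces, where $j$ is the level of the band containing the piece.
We let $L$ be the largest crossing time of the intervals
\[
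[\mu,\Delta\mu]\quad(0<\mu\le2\beta)\qquad\text{and}\qquad[\beta,\rho+3\theta/4].
\]
An interval of the first kind lies below $\theta/4$.
It meets $O(1)$ bands, all of level at least $\gamma$, so its crossing time is $O(P)=O(d(n,\rho))$.
If $\rho\le1/2$, the last interval is $[\theta/(8\Delta),7\theta/4]$.
It meets $O(1)$ bands, all of level at least $\max\{1,\gamma-2\}\ge\gamma/3$, so its crossing time is again $O(P)$.
If $\rho>1/2$, the last interval lies in $[\beta,1-\beta]$, and its crossing time is at most
\[
2\sum_{j\le\gamma+\log(8\Delta)}t_j=O(\gamma P+\sqrt{n\gamma})=O(\sqrt{n\gamma}).
\]
In both cases $L=O(d(n,\rho))$.

Let $U$ be a set of vertices of the network with $\omega\notin U$, and put $U_i=\{x:(x,i)\in U\}$.
If a waiting arc leaves $U$, its capacity alone gives (i) and (ii).
So assume that $U_0\subseteq\dots\subseteq U_L$, and put $\mu_i=|U_i|/|V|$.
The arcs from $U$ to $\omega$ have total capacity $u|U_L|$, and the arcs that leave $U$ and enter layer $i$ have total capacity $w_i\,e(U_{i-1},V\setminus U_i)$.

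Suppose that (i) fails.
Then $0<\mu_0\le2\beta$, and each of these totals is less than $A:=\Delta u|U_0|$.
In particular, $\mu_L<\Delta\mu_0$.
On the other hand, $4JA\le\eta w|V|\mu_0$ by the choice of $w$.
Applying \cref{lem:growth} to the pieces of $[\mu_0,\Delta\mu_0]$ in turn gives $\mu_L\ge\Delta\mu_0$, a contradiction.

Suppose that (ii) fails for some family of at most $M$ paths.
Then $\beta<\mu_0\le2\beta$, and the unused capacity leaving $U$ is at most
\[
q|U_0|+1\le\theta\ell N/4+1\le\theta\ell N/2.
\]
A directed path enters each layer, and the sink, at most once.
So each of the totals is at most
\[
A:=M+\theta\ell N/2=(\rho+\theta/2)\,u|V|.
\]
In particular, $\mu_L\le\rho+\theta/2$.
Since $\rho(1-\rho)\le\theta\le\rho$, we have
\[
4JA\le8J\rho u|V|\le\frac{8J\theta u|V|}{1-\rho}=\eta w|V|\beta.
\]
The interval $[\beta,\rho+3\theta/4]$ lies in $[\beta,1-\beta]$, so \cref{lem:growth} applies to its pieces in turn.
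It gives $\mu_L\ge\rho+3\theta/4$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of \cref{thm:requests}]
Identify $V(Q_n)$ with $V(H)=V\times\Sigma$ by \cref{lem:product}.
When a request is issued at the vertex $(x,p)$ of $H$, issue a request at the source of the network corresponding to $x$.
Each source has at most $\Delta\ell s=q$ live requests.
By \cref{lem:conditions} and \cref{thm:flow}, these requests can be served on-line by feasible paths.

Each such path projects to a walk of at most $L$ steps in $Q_m$, and at most $u=\ell s$ live walks end at any vertex of $Q_m$.
We have $L/P=O(1)$ if $\rho\le1/2$, and $L/P=O(\gamma)=O(1/(1-\rho))$ otherwise.
By \eqref{eq:total}, the live walks therefore traverse each directed edge of $Q_m$ at most $\kappa s$ times, for an integer $\kappa$ with
\[
\Delta\ell\le\kappa=O\big(\ell(1-\rho)^{-2}(\log n)^3\big).
\]

We lift each new walk to $H$ as follows.
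Assign each of its steps, in turn, to one of the $s$ corresponding cube arcs that currently carries fewer than $\kappa$ steps.
If the walk ends at $y$, choose as its destination a vertex $(y,p)$ that is the destination of fewer than $\ell$ live requests.
The bounds above show that these choices are available.

The origin, the cube arcs, and the destination must now be joined by at most $L+1$ \emph{transfers}, each between two vertices of one clique.
Every vertex of $H$ is the start of at most $m\kappa+\Delta\ell\le2s\kappa$ live transfers, and the end of at most $m\kappa+\ell\le2s\kappa$.
Route the transfers one at a time.
For a transfer from $v$ to $v'$, choose a middle vertex $z$ in their clique such that fewer than $5\kappa$ live transfers have start $v$ and middle $z$, and fewer than $5\kappa$ have middle $z$ and end $v'$.
Each condition excludes at most $2s/5$ vertices, so $z$ exists.
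Use the arcs $vz$ and $zv'$, omitting either if its ends coincide.
Each clique arc is then used at most $10\kappa$ times.

The lifted walk has at most $3L+2$ arcs.
By \cref{lem:product}, it gives a walk in $Q_n$ of length at most $4(3L+2)=O(d(n,\rho))$, and each edge of $Q_n$ lies on at most $400\kappa$ live walks.
We serve the request by a path contained in this walk and having the same ends.
\end{proof}

\section{Constructions}\label{sec:constructions}

We now describe the trees that force long edges.
Let $B(z,R)$ be the Hamming ball in $Q_n$ with center $z$ and radius $R$, and put $p(R)=|B(z,R)|/N$.
We use the standard binomial estimates
\begin{equation}\label{eq:tails}
2^{-K(1+x^2/n)}\le p(n/2-x)\le e^{-2x^2/n}\qquad(0\le x\le n/2),
\end{equation}
where $K\ge2$ is an absolute constant.
They follow from Stirling's formula and Hoeffding's inequality.
An \emph{opening} of a binary tree is a position at which a child can be added, and it is located at the vertex that holds the parent.
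A binary tree has one more opening than it has nodes.

\lowerBound*

\begin{proof}
Let $r$ be the dilation of the algorithm.
Since $M>\ell$, we have $r\ge1$.

Suppose first that $\rho\le1/2$.
Put $\gamma=\log(1/\rho)\ge1$ and $x=\sqrt{2\gamma n}$.
If $2x>n/2$, then $d(n,\rho)<6$ and we are done.
Otherwise, \eqref{eq:tails} gives
\[
p(n/2-x)\le e^{-4\gamma}\le\rho/8\qquad\text{and}\qquad p(n/2-2x)\ge2^{-9K\gamma}.
\]
Grow any binary tree with $\lceil M/2\rceil$ nodes.
By averaging over $z$, some ball $B(z,n/2-2x)$ contains at least $2^{-9K\gamma}M/2$ openings.
Let $t=\lceil9K\gamma\rceil+1$.
Attaching a complete binary tree with $t$ levels at each of these openings would add at least $M/2$ nodes.
Add $\lfloor M/2\rfloor$ of those nodes, parents before children.
If $tr\le x$, they are all placed in $B(z,n/2-x)$.
That ball holds at most $\rho\ell N/8=M/8<\lfloor M/2\rfloor$ nodes, so this is impossible.
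Hence $r>x/t=\Omega(\sqrt{n/\gamma})$.

Now suppose that $\rho>1/2$.
Put $\theta=1-\rho$ and $\gamma=\log(1/\theta)\le n$.
The algorithm also embeds trees of size $\ell N/2$, so $r=\Omega(\sqrt n)$ by the first case.
We may therefore assume that $\gamma\ge32K$.
Let $x=\sqrt{\gamma n/(2K)}$, so that $4\sqrt n\le x\le n/2$.
For $R=n/2-x$ and $R'=n/2-2\sqrt n$, \eqref{eq:tails} gives
\[
p(R)\ge2^{-K-\gamma/2}\ge4\theta\qquad\text{and}\qquad p(R')\le e^{-8}.
\]
Let $F=\ell N-M=\theta\ell N$, and grow any binary tree with $M-F\ge\ell N/2$ nodes.
The hypercube now has room for exactly $2F$ more nodes.

Choose $z$ uniformly at random.
The number of openings in $B(z,R)$ is at most $2\ell Np(R)$, and its mean is at least $\ell Np(R)/2$.
So, with probability at least $1/7$, it is at least $\ell Np(R)/4\ge F$.
By Markov's inequality, the probability that $B(z,R')$ has room for $F$ more nodes is at most $2p(R')<1/7$.
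Hence there is a vertex $z$ such that $B(z,R)$ contains at least $F$ openings, while $B(z,R')$ has room for fewer than $F$ nodes.
Add a child at each of $F$ of these openings.
One of the children is placed outside $B(z,R')$, and so
\[
r>R'-R\ge x/2=\Omega(\sqrt{n\gamma}).\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\cref{thm:main,thm:lower} determine the trade-off between load and dilation.
For congestion a small gap remains.

When $\rho=1/2$ and $n\ge3$, every deterministic algorithm has congestion at least $\ell/12$; see~\cite{BGLL} for general bounds of this kind.
To see this, grow a binary tree with $M/2$ nodes, and choose a subcube of codimension $3$ that holds at least $M/16$ of them.
Keep filling the openings located in this subcube until none remain.
The subcube holds at most $M/4$ nodes, so this takes at most $M/2$ insertions.
At the end, the $a\ge M/16$ nodes in the subcube have $2a$ children, at least $a$ of which lie outside it.
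Only $3N/8$ edges leave the subcube, so one of them lies on at least $M/(6N)=\ell/12$ paths.

\begin{question}\label{q:congestion}
Is there a deterministic on-line algorithm that embeds binary trees of size $M$ in $Q_n$ with dilation $O(\sqrt{\log N})$, and with load and congestion both $O(\lceil M/N\rceil)$?
\end{question}

Our proof loses three factors of $J=\Theta(\log\log N)$, all because the scales $\lambda\in\Lambda$ are treated separately.
One comes from the sum over $\lambda$ in \eqref{eq:total}, one from the periods $\tau_\lambda$, and one from the capacity $w$.
A possible approach to \cref{q:congestion} is to let all the layers share the capacity of an edge.
The constraints would then no longer be those of a single network, and \cref{thm:flow} would need a replacement.

The proof of \cref{thm:flow} finds the tight sets by exhaustive search.
It would also be interesting to attain the dilation in \cref{thm:main} with an algorithm that runs in polynomial time, or on the hypercube itself.

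\end{document}
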